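\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Nat}{\mathbb N}
\newcommand{\lang}{\mathcal L}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\HID}{\mathsf{HID}}
\newcommand{\CHID}{\mathsf{CHID}}
\newcommand{\Zar}{\mathsf Z}
\newcommand{\ST}{\mathsf S}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ol}{\overline}
\newcommand{\Par}{\mathrm{Par}}
\renewcommand{\phi}{\varphi}

\title{Arithmetical inductive definitions of order two exhaust second-order arithmetic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
We study positive inductive definitions of higher order: the predicate being defined may take other predicates as arguments, but its defining formula quantifies over numbers only. The familiar theories of order one correspond to $\Pi^1_1$- and $\Pi^1_2$-comprehension.

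We prove that, for each $k\geq2$, the cyclic and the inductive system for definitions of order $k$ have exactly the arithmetical theorems of $k$-th order arithmetic. In particular, full second-order arithmetic is equivalent to a cyclic system with no set quantifiers at all. For the upper bound we show that fixed points of the top order, although proper classes, are determined by set-sized certificates. For the lower bound we prove Borel determinacy, at the sharp level, by computing the auxiliary moves of an unravelling as fixed points. We also characterise the sets definable at each order.
\end{abstract}

\section{Introduction}

\emph{Theories of inductive definitions} extend arithmetic by least fixed points of positive formulas. One of their original purposes was to find out how much of classical analysis can be obtained by generating sets from below, instead of defining them by quantification over all sets \cite{BFPS}. Two answers are well known. The theory $\ID_{<\omega}$ of finitely iterated arithmetical inductive definitions has the same arithmetical theorems as $\Pi^1_1\text{-}\mathsf{CA}_0$ \cite{BFPS}. Interleaving least and greatest fixed points gives \emph{$\mu$-arithmetic}, $\mu\PA$, which M\"ollerfeld showed to match $\Pi^1_2\text{-}\mathsf{CA}_0$ \cite{Mol}. Both are small fragments of full second-order arithmetic, $\Zar_2$.

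\emph{Cyclic proofs}, which trade induction rules for loops subject to a global condition, have been studied along the same scale. Simpson proved cyclic arithmetic equivalent to $\PA$ \cite{Sim17}. Das and Melgaard proved the arithmetical equivalence of $\ID_{<\omega}$ with its cyclic version, and proposed definitions with set parameters as a further target \cite{DM}. Curzi and Melgaard then settled the case of $\mu\PA$ \cite{CM}. Each of these proofs depends on knowing which classical theory the definitions correspond to: soundness is formalised in that theory, and a conservativity theorem brings the conclusion back.

In this work we let the predicate being defined take sets as \emph{arguments}, which may change in recursive calls. We call such definitions \emph{order two}, and continue in the same way to order $k$. They remain positive and arithmetical, in that they quantify over numbers only. The language is essentially higher-order fixed point logic \cite{VV} over the natural numbers, which is used in program verification \cite{KTK,Tsu}. We give an inductive system $\HID_k$ and a cyclic system $\CHID_k$ for it.

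Our main result, \Cref{main}, is that for every $k\geq 2$
\[
\HID_k,\qquad \CHID_k\qquad\text{and}\qquad \text{$k$-th order arithmetic }\Zar_k
\]
prove the same arithmetical sentences. So a single step beyond $\mu\PA$ already reaches all of $\Zar_2$, and goes no further. Neither bound is visible in the syntax. A predicate of order two is a third-order object, so the Knaster--Tarski theorem only places $\HID_2$ within $\Zar_3$. In the other direction, $\CHID_2$ has no set quantifier with which even to state comprehension.

For the upper bound we interpret the fixed points of top order as classes, using Aczel's method of set-continuous operators \cite{Acz}. For the lower bound we prove the determinacy of Boolean combinations of $\Pi^0_{k+1}$ games from definitions of order $k$. We then apply the reversals of Montalb\'an and Shore \cite{MS14} and Aguilera and Kouptchinsky \cite{AK}, which build on work of Friedman \cite{Fri}. The central construction lowers the Borel rank of a game by one and raises the order of its states by one. It is a version of Martin's unravelling \cite{Mar}, and is related to the reductions of pushdown games by Walukiewicz \cite{Wal} and Serre \cite{Ser}. In those arguments a player chooses auxiliary sets, which requires quantifying over them. Here monotonicity lets us compute them.

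The paper is organised as follows. \Cref{sec:syntax,sec:theories} introduce the languages and the inductive theories. \Cref{sec:cyclic} presents the cyclic systems, and \Cref{sec:sound} proves the upper bound. \Cref{sec:stages} develops stage comparison, which \Cref{sec:games} uses to prove determinacy. In \Cref{sec:main} we deduce the main result and characterise the definable sets.

\section{Syntax and semantics of higher-order inductive definitions}
\label{sec:syntax}

Our language of arithmetic has a symbol for each primitive recursive function. Finite sequences are coded by numbers. We write $\varepsilon$, $|h|$, $h\cat m$ and $h\res j$ for the empty sequence, length, extension and restriction. A single letter often stands for a list of variables or terms.

\subsection{Types, terms and duality}

The type $\iota$ of numbers has \emph{order} $0$. If $D$ is a nonempty list of types then $[D]$ is a \emph{predicate type}, whose order is one more than the greatest order in $D$. Thus $[\iota]$, the type of sets, has order $1$, and $[[\iota],\iota]$ has order $2$. Each predicate variable $X$ comes with a formal dual $\ol X$ of the same type.

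\begin{definition}[Elementary formulas and terms]
\emph{Elementary formulas} $\phi$ and \emph{predicate terms} $P$ are generated by
\begin{align*}
\phi &::= t=t'\mid t\neq t'\mid P(A)\mid \phi\lor\phi\mid\phi\land\phi\mid\exists n\,\phi\mid\forall n\,\phi\\
P&::= X\mid \ol X\mid \lambda a.\phi\mid \mu X.P\mid\nu X.P
\end{align*}
Here $t,t'$ are number terms and $n$ is a number variable. In $P(A)$, if $P:[D]$ then $A$ is a list of terms of types $D$. If $a:D$ is a list of distinct variables then $\lambda a.\phi:[D]$. In $\mu X.P$ and $\nu X.P$, the types of $X$, $P$ and the whole term agree.

An expression is \emph{positive} in $X$ if $\ol X$ is not free in it. A predicate variable may be bound only in an expression positive in it. The language $\lang_k$ consists of the expressions all of whose variables and subterms have order at most $k$.
\end{definition}

The \emph{dual} $\ol E$ of an expression $E$ exchanges $=$ with $\neq$, $\lor$ with $\land$, $\exists$ with $\forall$, $\mu$ with $\nu$, and each \emph{free} $X$ with $\ol X$. It leaves number terms unchanged. Substituting $P$ for $X$ also substitutes $\ol P$ for $\ol X$. An \emph{operator} $\Phi(X)$ is a term positive in a distinguished variable $X$ of the same type. We write $\mu\Phi$ and $\nu\Phi$ for its fixed point terms, and $a\in P$ for $P(a)$.

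\subsection{The standard model}

The type $\iota$ denotes $\Nat$, ordered by equality. The type $[D]$ denotes the upward closed sets of tuples of type $D$, ordered by inclusion. Duality is the identity on $\Nat$, and $\ol P=\{a:\ol a\notin P\}$ on predicates. It is an order-reversing involution. Positive expressions are monotone, so $\mu$ and $\nu$ can be read as least and greatest fixed points. The formula $\ol\phi$ then expresses the negation of $\phi$.

\begin{example}[Orders one and two]
$\lang_1$ is the language of $\mu$-arithmetic, and the predicate $I_\phi$ of \cite{DM} is $\mu X.\lambda n.\phi$. A typical term of $\lang_2$ is
\[
\mu F.\,\lambda Y n.\ \big(\nu X.\,\lambda m.\ \phi(m,\,Y,\,X,\,\lambda i.F(X,i))\big)(n)
\]
with $\phi$ arithmetical and positive. The argument $X$ of the recursive call is itself being defined by a fixed point, which depends in turn on $F$.
\end{example}

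\section{Arithmetical theories of higher-order inductive definitions}
\label{sec:theories}

From now on we fix $k\geq2$.

\subsection{The inductive theories}

General \emph{formulas} are built from the elementary formulas of $\lang_k$ by connectives and by quantifiers over the types of order at most $k$. They do not give rise to terms. We use many-sorted classical logic, with equality for numbers only. We write $P\subseteq\psi$ for $\forall a\,(P(a)\to\psi(a))$, and $P\equiv Q$ for inclusion in both directions.

\begin{definition}[$\HID_k$]
The theory $\HID_k$ has the following axioms, where $\phi$ is elementary.
\begin{itemize}
\item (Arithmetic) $n+1\neq0$, the defining equations of the function symbols, and $N(n)$, where $N:=\mu X.\lambda n.(n=0\lor\exists m(n=m+1\land X(m)))$.
\item (Dual) $\ol\phi\leftrightarrow\lnot\phi$.
\item ($\beta$) $(\lambda a.\phi)(A)\leftrightarrow\phi[A/a]$.
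\item (Monotone) $P\subseteq Q\land\phi[P/X]\to\phi[Q/X]$, for $\phi$ positive in $X$.
\item (Pre-fixed) $\Phi(\mu\Phi)\subseteq\mu\Phi$.
\item (Least) $\forall X\,(X\subseteq\psi\to\Phi(X)\subseteq\psi)\to\mu\Phi\subseteq\psi$, for $\psi$ with no quantifier of order $k$.
\end{itemize}
\end{definition}

The premiss of (Least) says that $\psi$ is closed under $\Phi$. If $\psi$ is a predicate term, it is equivalent to the usual $\Phi(\psi)\subseteq\psi$. In general $\psi$ need not be monotone, and cannot be substituted into $\Phi$. This form of induction is due to Mendler \cite{Men} and is standard for fixed points of higher order \cite{AMU}.

The lower bound needs much less. Call a formula \emph{universal} if it is $\forall b\,\chi$, with $\chi$ elementary and $b$ of orders below $k$. Up to logical equivalence, universal formulas are closed under $\land$, $\lor$, and universal quantifiers of order below $k$.

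\begin{definition}[$\HID_k^-$]
The subsystem $\HID_k^-$ replaces (Least) by a rule. For universal $\psi$ and fresh $X$, if $X\subseteq\psi\to\Phi(X)\subseteq\psi$ is a theorem, then so is $\mu\Phi\subseteq\psi$.
\end{definition}

\subsection{Derived principles}

\begin{lemma}[Basic facts]
\label{basic}
The following hold for $\HID_k^-$.
\begin{enumerate}
\item If $\theta\to\Phi(Q)\subseteq Q$ is provable, with $\theta$ elementary, then so is $\theta\to\mu\Phi\subseteq Q$.
\item $\Phi(\mu\Phi)\equiv\mu\Phi$ and $\Phi(\nu\Phi)\equiv\nu\Phi$ are provable.
\item The rule of numerical induction is available for universal formulas, and $\ACA$ is contained in the theory.
\item Equivalent predicates are interchangeable, and provably equivalent expressions are interchangeable under binders.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\psi(a):=\theta\to Q(a)$ and use (Monotone). For (2), $\Phi(\mu\Phi)$ is a pre-fixed point, so (1) applies; the case of $\nu$ is dual. For (3), apply the rule to $N$. The induction axiom for an elementary formula follows by moving its hypotheses into the formula, and arithmetical comprehension is given by ($\beta$). For (4), $P\subseteq Q$ implies $\ol Q\subseteq\ol P$, so (Monotone) deals with both polarities. Under binders use ($\beta$), (1) and duality.
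\end{proof}

We freely use arithmetically defined numbers and case distinctions inside terms. They do not affect positivity in other variables, and they commute with duality up to provable equivalence. A sequence of predicates of type $[D]$ is represented by one predicate of type $[\iota,D]$, which has the same order. Sequences of numbers are represented by their graphs. Several predicates can be merged into one by a numerical tag and dummy arguments.

\begin{lemma}[Recursion]
\label{recursion}
Let $P$, $X$ and $Q(n,X)$ have the same predicate type, where $X$ may occur in $Q$ with both polarities. There is a term $R(n)$ such that $\HID_k^-$ proves $R(0)\equiv P$ and $R(n+1)\equiv Q(n,R(n))$.
\end{lemma}
\begin{proof}
Write $Q(n,X)$ as $Q_0(n,X,\ol X)$ and its dual as $Q_1(n,X,\ol X)$, where $Q_e(n,X,Y)$ is positive in $X$ and $Y$. A single least fixed point gives a family $F_{e,n}$, for $e\in\{0,1\}$, with
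\[
F_{0,0}\equiv P,\qquad F_{1,0}\equiv\ol P,\qquad F_{e,n+1}\equiv Q_e(n,F_{0,n},F_{1,n}).
\]
The universal formula $F_{1,n}\equiv\ol{F_{0,n}}$ follows by induction on $n$. Put $R(n):=F_{0,n}$.
\end{proof}

\section{Cyclic proofs for higher-order inductive definitions}
\label{sec:cyclic}

Our cyclic system has no quantifiers over predicates. Following Sprenger and Dam \cite{SD}, it records progress by ordinal variables $\alpha,\beta$, which are not quantified either.

\subsection{Rules and traces}

Extend the syntax by an \emph{approximant} $\mu^\alpha\Phi$ for each term $\mu\Phi$, together with a formal dual for it. No expression counts as positive in a variable that is free in one of its approximants. A \emph{sequent} $\Gamma\Rightarrow\Delta$ consists of finite sets of elementary formulas of this syntax, with no free variable of order $k$.

\begin{definition}[Rules]
We take the usual sequent rules for $\lor$, $\land$, number quantifiers and equality, with cut and weakening. There is a substitution rule, which replaces variables of order below $k$ by terms and ordinal variables by ordinal variables. The instances of (Arithmetic), (Dual), ($\beta$) and (Pre-fixed) are written as initial sequents. Finally we have
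\[
\dfrac{\Gamma,P(a)\Rightarrow Q(a),\Delta}{\Gamma,\phi[P/X]\Rightarrow\phi[Q/X],\Delta}\ \mathsf{mon}
\qquad
\dfrac{\Gamma,\mu^\alpha\Phi(A)\Rightarrow\Delta}{\Gamma,\mu\Phi(A)\Rightarrow\Delta}\ \mu
\qquad
\dfrac{\Gamma,\Phi(\mu^\beta\Phi)(A)\Rightarrow\Delta}{\Gamma,\mu^\alpha\Phi(A)\Rightarrow\Delta}\ \mathsf{unf}
\]
where $\phi$ is positive in $X$, and $a$, $\alpha$, $\beta$ respectively are fresh.
\end{definition}

\begin{definition}[Cyclic proofs]
A \emph{trace} along an infinite branch is a sequence $(\alpha_i)_{i\geq j}$ of ordinal variables, with $\alpha_i$ occurring in the $i$th sequent. At a step substituting by $\sigma$ we require $\sigma(\alpha_{i+1})=\alpha_i$. At any other step we require $\alpha_{i+1}=\alpha_i$, except that at $\mathsf{unf}$ the trace may pass from $\alpha$ to $\beta$. In that case it \emph{progresses}.

A \emph{$\CHID_k$ proof} is a possibly infinite derivation with finitely many distinct subderivations, in which every infinite branch has a trace that progresses infinitely often.
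\end{definition}

\subsection{Simulating inductive proofs}

\begin{theorem}[Induction to cycles]
\label{to-cycles}
Every elementary sentence provable in $\HID_k^-$ is provable in $\CHID_k$.
\end{theorem}
\begin{proof}
We use free-cut elimination \cite{Bus} in the following form. Suppose an elementary sequent follows by logic from the axioms of $\HID_k^-$ and the universal closures of some elementary sequents. Then it has a finite derivation from instances of those sequents in which all formulas are elementary. Indeed, (Monotone) is equivalent to $\mathsf{mon}$, all non-logical rules act on elementary formulas, and substituting terms does not change the logical structure of a formula above its elementary parts.

List the uses of the induction rule in a given proof in order of dependence. Each concludes the universal closure of a sequent $\mu\Phi(a)\Rightarrow\chi(a,b)$ with $\chi$ elementary. We show by induction along the list that each instance of this sequent in the language of $\CHID_k$ has a cyclic proof.

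Regard $X$ and the parameters of $\mu\Phi$ and $\forall b\,\chi$ as constants. The premiss of the rule yields a finite derivation of $\Phi(X)(a)\Rightarrow\chi(a,b)$ with only elementary formulas. Its leaves are initial sequents, instances of earlier conclusions, or sequents $X(A)\Rightarrow\chi(A,B)$. Instantiate the parameters as required, keeping $a,b$ fresh. Substitute $\mu^\beta\Phi$ for $X$, and empty predicates for any remaining free variables of order $k$. Now form:
\[
\dfrac{
\dfrac{
\begin{array}{c}
\dfrac{\mu^\alpha\Phi(a)\Rightarrow\chi(a,b)\quad\bullet}{\mu^\beta\Phi(A)\Rightarrow\chi(A,B)}\ [\beta/\alpha,A/a,B/b]\\
\vdots\\
\Phi(\mu^\beta\Phi)(a)\Rightarrow\chi(a,b)
\end{array}}
{\mu^\alpha\Phi(a)\Rightarrow\chi(a,b)\quad\bullet}\ \mathsf{unf}}
{\mu\Phi(a)\Rightarrow\chi(a,b)}\ \mu
\]
The marks $\bullet$ indicate a cycle. In the dotted part we retain a side formula containing $\beta$, and weaken it away at the leaves. Instances of earlier conclusions are closed by the induction hypothesis. An infinite branch either enters one of those proofs or returns to $\bullet$ forever. In the second case the trace $\alpha,\beta,\dots,\beta,\alpha,\dots$ progresses on every return. A final substitution for $a,b$ gives the required instance.

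One more use of free-cut elimination derives the given sentence from instances of these conclusions.
\end{proof}

\section{Soundness within \texorpdfstring{$k$}{k}-th order arithmetic}
\label{sec:sound}

Let $\Zar_k$ be $k$-th order arithmetic, with full comprehension and induction. We work with its usual set-theoretic form $\ST_k$. This is $\mathsf{ZF}$ without Power Set, formulated with Collection, together with the axiom that $\mathcal P^{k-2}(\omega)$ exists. The following is classical. It is proved by coding sets as well-founded trees and relativising to $L$; see \cite{Zbi} and \cite[Chapter~VII]{SOSOA}.

\begin{proposition}
\label{classical}
$\Zar_k$, $\ST_k$ and $\ST_k+V{=}L$ prove the same arithmetical sentences.
\end{proposition}

The goal of this section is the upper bound.

\begin{theorem}[Soundness]
\label{soundness}
Every arithmetical sentence provable in $\HID_k$ or in $\CHID_k$ is provable in $\Zar_k$.
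\end{theorem}

We work in $\ST_k+V{=}L$. `Class' means a class definable with parameters. Statements about expressions and classes are schemata.

\subsection{Interpreting fixed points by certificates}

Interpret the types as in the standard model. Each type of order at most $k-2$ denotes a set. So the predicates of order $k-1$ are sets, and together they form a class. A predicate of order $k$ is an upward closed class. Let $\up C$ denote the upward closure of a set $C$ of tuples.

We translate each expression $E$ into set theory as $\sem E$, with class parameters for its free variables of order $k$. Only fixed points need comment. A \emph{certificate} for $\mu\Phi$ is a set $R$ of pairs $(a,\alpha)$, with $\alpha$ an ordinal, such that
\[
(a,\alpha)\in R\implies a\in\sem\Phi(\up R_{<\alpha}),
\qquad\text{where } R_{<\alpha}:=\{b:\exists\beta<\alpha\ (b,\beta)\in R\}.
\]
A \emph{certificate} for $\nu\Phi$ is a set $C$ with $C\subseteq\sem\Phi(\up C)$. With $R$ and $C$ ranging over certificates, put
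\[
\sem{\mu^\alpha\Phi}:=\bigcup_R\up R_{<\alpha},\qquad
\sem{\mu\Phi}:=\bigcup_\alpha\sem{\mu^\alpha\Phi},\qquad
\sem{\nu\Phi}:=\bigcup_C\up C.
\]
These definitions quantify over sets only. Terms of order below $k$ denote sets, by Separation. Barred variables and barred approximants denote the semantic duals of the unbarred ones.

A simultaneous induction shows that terms denote upward closed classes and that denotations are monotone in positive variables. For the fixed point cases, note that a certificate remains one when $\sem\Phi$ grows. It follows also that the union of a set of certificates is a certificate.

\begin{lemma}[Continuity]
\label{continuity}
Let $\phi$ and $P$ be positive in $X$, and let $\mathcal X$ be an upward closed class.
\begin{enumerate}
\item If $\sem\phi(\mathcal X)$ holds, then $\sem\phi(\up C)$ holds for some set $C\subseteq\mathcal X$.
\item If $B\subseteq\sem P(\mathcal X)$ is a set, then $B\subseteq\sem P(\up C)$ for some set $C\subseteq\mathcal X$.
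\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on expressions. Suppose each of set-many such requirements is met by some $C$. By Collection and monotonicity, a single $C$ meets them all. This deals with connectives and number quantifiers, and reduces (2) to singletons $B$. Variables, approximants and $\lambda$-terms are then immediate.

Consider $P(A)$. The predicate arguments $A_i$ have order below $k$, so their values $a_i:=\sem{A_i}(\mathcal X)$ are sets. Let $a$ be the tuple of values of all the arguments. The induction hypothesis gives $C$ with $a\in\sem P(\up C)$ and $a_i\subseteq\sem{A_i}(\up C)$ for each predicate argument. As $\sem P(\up C)$ is upward closed, $\sem{P(A)}(\up C)$ holds.

Finally, membership in $\sem{\mu\Phi}$ or $\sem{\nu\Phi}$ is witnessed by a certificate. For a given set, being a certificate amounts to set-many requirements $b\in\sem\Phi(\up B')$, where the sets $B'$ do not depend on the value of $X$. Apply the induction hypothesis for $\Phi$ to each.
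\end{proof}

\begin{lemma}[Fixed points]
\label{fixed}
\begin{enumerate}
\item $\sem{\mu^\alpha\Phi}=\bigcup_{\beta<\alpha}\sem\Phi(\sem{\mu^\beta\Phi})$.
\item Among upward closed classes, $\sem{\mu\Phi}$ is the least pre-fixed point of $\sem\Phi$ and $\sem{\nu\Phi}$ is the greatest post-fixed point.
\item $\sem{\ol P}$ is the dual of $\sem P$, and $\sem{\ol\phi}$ is equivalent to $\lnot\sem\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the inclusion $\subseteq$ follows from monotonicity. Conversely let $a\in\sem\Phi(\sem{\mu^\beta\Phi})$. By \Cref{continuity}, $a\in\sem\Phi(\up C)$ for a set $C\subseteq\sem{\mu^\beta\Phi}$. By Collection, $C\subseteq\up R_{<\beta}$ for one certificate $R$. Then $R\cup\{(a,\beta)\}$ is a certificate, as required.

For (2), each subset of $\sem{\mu\Phi}$ lies in some $\sem{\mu^\beta\Phi}$, by Collection. So $\sem{\mu\Phi}$ is a pre-fixed point by \Cref{continuity} and (1). It is least by transfinite induction using (1). The class $\sem{\nu\Phi}$ is a post-fixed point by monotonicity. Let $\mathcal X$ be any post-fixed point, and $a\in\mathcal X$. Put $C_0:=\{a\}$. Using \Cref{continuity}, let $C_{n+1}$ be the $L$-least subset of $\mathcal X$ with $C_n\subseteq\sem\Phi(\up C_{n+1})$. Then $\bigcup_nC_n$ is a certificate containing $a$.

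Item (3) is proved by induction on expressions. Duality is an order-reversing involution on upward closed classes. So it carries the least pre-fixed point of an operator to the greatest post-fixed point of the dual operator, and (2) applies.
\end{proof}

In view of (3), the translation commutes with substitution.

\subsection{Putting it all together}

\begin{proof}[Proof of \Cref{soundness}]
Take a model of $\ST_k+V{=}L$, and let variables of order $k$ range over its upward closed classes. This validates all the axioms of $\HID_k$. For (Least), the formula $\psi$ has no quantifier of order $k$ and so defines a class. We can therefore prove $\sem{\mu^\alpha\Phi}\subseteq\sem\psi$ by transfinite induction, using \Cref{fixed}(1) and applying the premiss to $X:=\sem{\mu^\beta\Phi}$. So every arithmetical theorem of $\HID_k$ holds in the model.

Now fix a $\CHID_k$ proof, presented as a finite graph. That this particular graph satisfies the trace condition is provable already in $\ACA$, by the automata-theoretic argument of \cite{Sim17,Das}. The graph contains finitely many formulas, none with a free variable of order $k$. Hence assignments to their variables are sets, and satisfaction of these formulas is definable.

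If an assignment falsifies the conclusion of a step, then some assignment falsifies a premiss. The new assignment changes only eigenvariables or, at a substitution step, is the composite with the substitution. At $\mathsf{unf}$ it can be chosen with $\beta<\alpha$, by \Cref{fixed}(1). If the root were false, taking $L$-least choices would give an infinite branch of falsified sequents. The values along a progressing trace would never increase and would decrease infinitely often, which is impossible.

In both cases we conclude by \Cref{classical}.
\end{proof}

\section{Comparing stages of higher-order definitions}
\label{sec:stages}

To extract strategies from least fixed points we need terms for their stages. We adapt the stage comparison theorem of Moschovakis \cite{Mos}. Its defining equations need no quantifiers, and we check that they can be verified in $\HID_k^-$. Throughout this section $\Phi$ is an operator of type $[D]$, possibly with parameters, and $t,u,v,w,x,y,z$ are lists of type $D$.

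\begin{theorem}[Stages]
\label{stages}
There is a term $U_x:[D]$, in which $x$ need not be positive, such that $\HID_k^-$ proves:
\begin{enumerate}
\item if $x\in\mu\Phi$, then $x\in\Phi(U_x)$ and $U_x\subseteq\mu\Phi$;
\item there is no sequence $(y_n)_n$ with $y_0\in\mu\Phi$ and $y_{n+1}\in U_{y_n}$ for all $n$.
\end{enumerate}
\end{theorem}

The intended value of $U_x$ is the set of tuples that enter $\mu\Phi$ strictly before $x$ does.

\begin{proof}
For $\Lambda:[D,D]$ put
\[
T\Lambda:=\lambda xz.\ \ol{\Phi(\lambda w.\Lambda(w,\ol x))(\ol z)}.
\]
The body is positive in $x$ and $z$, and $\Lambda$ occurs in it only barred. So $T(T\Lambda)$ is an operator. Let $\Lambda_0:=\mu\Lambda.T(T\Lambda)$ and $\Lambda_1:=T\Lambda_0$. By \Cref{basic} we have $T\Lambda_1\equiv\Lambda_0$, hence $T(T\Lambda_1)\equiv\Lambda_1$, hence $\Lambda_0\subseteq\Lambda_1$. Put $L_y:=\lambda x.\Lambda_0(x,\ol y)$ and $U_y:=\lambda x.\Lambda_1(x,\ol y)$. Then
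\begin{equation}
\label{eq:stage}
x\in U_y\leftrightarrow y\notin\Phi(L_x),\qquad
x\in L_y\leftrightarrow y\notin\Phi(U_x),\qquad
L_y\subseteq U_y.
\end{equation}
Call $x$ \emph{good} if $U_x\subseteq L_x$, and $U_u\subseteq L_x$ for all $u\in\Phi(U_x)$. This is a universal formula.

\smallskip\noindent
\textbf{If every element of $U_x$ is good, then $x$ is good.}
Let $y\in U_x$. Then $x\notin\Phi(L_y)$, and $U_y\subseteq L_y$ as $y$ is good. So $x\notin\Phi(U_y)$, that is, $y\in L_x$.

Next let $u\in\Phi(U_x)$ and $v\in U_u$. Then $u\notin\Phi(L_v)$, so by monotonicity there is $t\in U_x$ with $t\notin L_v$. The latter says $v\in\Phi(U_t)$. As $t$ is good, $U_v\subseteq L_t$. From $t\in U_x$ we have $x\notin\Phi(L_t)$. So $x\notin\Phi(U_v)$, that is, $v\in L_x$.

\smallskip\noindent
\textbf{Induction along $U$.}
Let $\theta$ be elementary, and suppose that $U_x\subseteq\theta\to\theta(x)$ is provable. We show that, provably, each $x\in\mu\Phi$ satisfies $U_x\subseteq\theta$, and hence $\theta(x)$.

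Let $\theta'(x)$ say that $x$ is good and $\theta(x)$ holds. By the previous step, $U_x\subseteq\theta'\to\theta'(x)$. We apply the induction rule to the universal formula
\[
\psi(x):=U_x\subseteq\theta'\ \land\ \Phi(U_x)\subseteq\theta'.
\]
Assume $X\subseteq\psi$ and $x\in\Phi(X)$. If $y\in U_x$ then $x\notin\Phi(L_y)$, so there is $t\in X$ with $t\notin L_y$. Thus $y\in\Phi(U_t)$, and $\psi(t)$ gives $\theta'(y)$. This proves $U_x\subseteq\theta'$, and so $x$ is good. If now $z\in\Phi(U_x)$, then $U_z\subseteq L_x\subseteq U_x\subseteq\theta'$, whence $\theta'(z)$. So $\psi(x)$ holds, and the rule gives $\mu\Phi\subseteq\psi$.

\smallskip\noindent
\textbf{Conclusion.}
For (1), take $\theta(x):=x\notin U_x\land x\in\mu\Phi$, and assume $U_x\subseteq\theta$. Then $x\in U_x$ would imply $x\notin U_x$, so $x\notin U_x$. By \eqref{eq:stage}, this gives
\[
x\in\Phi(L_x)\subseteq\Phi(U_x)\subseteq\Phi(\mu\Phi)\subseteq\mu\Phi.
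\]
So induction along $U$ applies. Each $x\in\mu\Phi$ thus has $U_x\subseteq\mu\Phi$ and $x\notin U_x$, and the latter gives $x\in\Phi(U_x)$ as before.

For (2), let $\delta$ be the elementary formula $\forall n\ y_{n+1}\in U_{y_n}$, and take $\theta(x):=\delta\to\forall n\ y_{n+1}\notin U_x$. If $U_x\subseteq\theta$, $\delta$ holds and $y_{n+1}\in U_x$, then $\theta(y_{n+1})$ contradicts $\delta$. So induction along $U$ applies. If $y_0\in\mu\Phi$ we obtain $\theta(y_0)$, which refutes $\delta$.
\end{proof}

\section{Determinacy from inductive definitions}
\label{sec:games}

In a Gale--Stewart game, players I and II alternately choose numbers, and I wins if the resulting sequence $f\in\Nat^\Nat$ lies in the payoff set. This section proves:

\begin{theorem}[Determinacy]
\label{determinacy}
Let $A(f)$ be a Boolean combination of $\Pi^0_{k+1}$ formulas, possibly with number and set parameters. Then $\HID_k^-$ proves that the game with payoff $A$ is determined.
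\end{theorem}

We work in $\HID_k^-$ throughout.

\subsection{Arenas and strategies}

Let $D$ be a possibly empty list of predicate types of order below $k$. Lists $s,t$ of type $D$ are called \emph{states}. An \emph{arena} over $D$ is an elementary formula $M(Z,h,s)$, positive in $Z:[\iota,D]$ and in $s$. It describes a game between Player and Opponent. When the moves so far are $h$ and the state is $s$, Player offers some $Z$ with $M(Z,h,s)$. Opponent picks $(m,t)\in Z$, and play continues from $h\cat m$ and $t$. The \emph{dual arena} is
\[
M^*(Z,h,s):=\ol{M(\ol Z,h,\ol s)}.
\]

A \emph{position} is a tuple $p=(h;s_0,\dots,s_n)$ with $n=|h|$, and a \emph{play} is a tuple $(f;s_0,s_1,\dots)$. Both are represented by objects of order below $k$, finite sequences being padded with empty predicates. Restriction $p\res j$ and extension $p\cat(m,t)$ are given by terms.

\begin{definition}[Winning strategies]
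A \emph{strategy} is a term $\Sigma(p):[\iota,D]$, not necessarily positive in $p$. A position $p$ is \emph{consistent} with $\Sigma$ if $(h(j),s_{j+1})\in\Sigma(p\res j)$ for all $j<n$. A play is consistent if all its initial positions are. We say that $\Sigma$ \emph{wins $A$ from $s$} in $M$ if:
\begin{itemize}
\item every consistent position starting at $s$ satisfies $M(\Sigma(p),h,s_n)$; and
\item every consistent play starting at $s$ has $f\in A$.
\end{itemize}
\end{definition}

Consistency is an elementary formula.

\begin{example}[Gale--Stewart games]
\label{gs}
With $D$ empty, let
\[
M_0(Z,h):=(|h|\text{ even}\land\exists m\,Z(m))\lor(|h|\text{ odd}\land\forall m\,Z(m)).
\]
If $\Sigma$ wins $A$ in $M_0$, then playing the least element of $\Sigma(h)$ is a winning strategy for I. This strategy exists as a set, by ($\beta$). The arena $M_0^*$ has the parities exchanged. So a strategy winning the complement of $A$ in $M_0^*$ gives a winning strategy for II.
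\end{example}

\subsection{Parity conditions}

Let $r$ be an arithmetically defined map from finite sequences to \emph{priorities} $\{1,\dots,d\}$, with $d$ standard, and let $G\subseteq\{1,\dots,d\}$. Write $\Par(r,G)$ for the set of $f$ such that the greatest value taken infinitely often by $r(f\res n)$ is in $G$. We use the formula of Emerson and Jutla for the winning region \cite{EJ}. For $X_1,\dots,X_d:[\iota,D]$ put
\begin{align*}
W_0(X_1,\dots,X_d)&:=\lambda hs.\ M\Big(\lambda mt.\textstyle\bigvee_{l=1}^d\big(r(h\cat m)=l\land X_l(h\cat m,t)\big),\,h,\,s\Big),\\
W_l(X_{l+1},\dots,X_d)&:=\eta_lX_l.\ W_{l-1}(X_l,\dots,X_d),
\end{align*}
where $\eta_l$ is $\nu$ for $l\in G$ and $\mu$ otherwise. Write $W[M,r,G]$ for $W_d$. By \Cref{basic}(4),
\begin{equation}
\label{eq:dualW}
\ol{W[M,r,G]}\equiv W[M^*,r,\{1,\dots,d\}\setminus G].
\end{equation}

\begin{lemma}[Parity]
\label{parity}
There is a strategy $\Sigma$ that wins $\Par(r,G)$ in $M$ from every $s$ with $(\varepsilon,s)\in W[M,r,G]$.
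\end{lemma}
\begin{proof}
Given a position $p$ and a priority $l$, let $y_l:=(h\res j,s_j)$ for the greatest $j\leq n$ such that $j=0$ or $r(h\res j)\geq l$. For $l=d,\dots,1$ in turn, define terms
\[
\Phi_l(X):=W_{l-1}(X,Y_{l+1},\dots,Y_d),\qquad
I_l:=\eta_l\Phi_l,\qquad
Y_l:=\begin{cases}I_l&\text{if }l\in G,\\ U_{y_l}&\text{otherwise,}\end{cases}
\]
where $U$ is given by \Cref{stages} for $\Phi_l$. Let $I_0:=W_0(Y_1,\dots,Y_d)$. Then $I_d=W[M,r,G]$ and $\Phi_l(Y_l)=I_{l-1}$. The terms $\Phi_l$ and $I_l$ depend on $p$ only through $y_{l+1},\dots,y_d$. By the fixed point equation and \Cref{stages}(1),
\begin{equation}
\label{eq:descend}
y_l\in I_l\quad\text{implies}\quad y_l\in I_{l-1}\ \text{ and }\ Y_l\subseteq I_l.
\end{equation}
Put $\Sigma(p):=\lambda mt.\bigvee_l(r(h\cat m)=l\land Y_l(h\cat m,t))$.

We show by induction on $n$ that a consistent position with $(\varepsilon,s_0)\in I_d$ has $y_l\in I_l$ for every $l$. Initially all the $y_l$ equal $(\varepsilon,s_0)$, and we apply \eqref{eq:descend} repeatedly. A consistent move $(m,t)$ of priority $l$ leaves $y_{l+1},\dots,y_d$ and $I_l,\dots,I_d$ unchanged. It sets $y_1,\dots,y_l$ to $(h\cat m,t)$, which lies in the old $Y_l$ and hence in $I_l$. Again we apply \eqref{eq:descend} repeatedly. In particular $y_1=(h,s_n)$ lies in $I_0$, and this says $M(\Sigma(p),h,s_n)$.

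Now take a consistent play, and let $l$ be the greatest priority occurring infinitely often. Let $n_0<n_1<\cdots$ list its occurrences at positive times after the last occurrence of any greater priority. Put $z_i:=(f\res n_i,s_{n_i})$. From time $n_0$ onwards $\Phi_l$ is constant. If $l\notin G$, then $z_0\in\mu\Phi_l$ and $z_{i+1}\in U_{z_i}$ for all $i$. This contradicts \Cref{stages}(2).
\end{proof}

\subsection{Lowering the Borel rank}

Let $(O_i)_{i\in\Nat}$ be an arithmetically defined family of sets of finite sequences, each closed under extension. Define the \emph{jump} $J(f)\in\{0,1\}^\Nat$ by
\[
J(f)(i)=1\iff f\res n\in O_i\text{ for some }n.
\]
From an arena $M$ over $D$ we build an arena $M'$ whose moves spell out the jump. The $i$th move records whether $O_i$ has been entered. If it has not, the state stores a \emph{claim}: the set of situations from which Player could continue if $O_i$ were entered later. When that happens, Player need only land in the claim.

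The states of $M'$ are pairs $(K,s)$ with $K:[\iota,\iota,D]$ and $s:D$. We assume that $K$ has order below $k$. Read each move of $M'$ as a pair $\langle b,g\rangle$ of a bit and a finite sequence. Given
\[
h'=\langle b_0,g_0\rangle\cdots\langle b_{i-1},g_{i-1}\rangle,
\]
put $h:=g_{i-1}$, or $h:=\varepsilon$ if $i=0$. A number $m$ \emph{injures} $j$ if $j$ is the least index below $i$ with $b_j=0$ and $h\cat m\in O_j$. Let $b(m)$ be $1$ if $h\cat m\in O_i$, and $0$ otherwise.

\begin{definition}[Derived arena]
We set $M'(Z,h',K,s):=M(Z^\circ,h,s)$, where
\begin{align*}
Z^\circ&:=\lambda mt.\ \begin{cases}K(j,h\cat m,t)&\text{if $m$ injures $j$,}\\ Z(\langle b(m),h\cat m\rangle,K^+,t)&\text{if $m$ injures nothing,}\end{cases}\\
K^+&:=\lambda jgt.\ \begin{cases}K(j,g,t)&\text{if }j<i,\\ Z(\langle1,g\rangle,K,t)&\text{otherwise.}\end{cases}
\end{align*}
\end{definition}

This formula is elementary and positive in $Z$, $K$ and $s$. The new claim $K^+$ is read off from $Z$, so no quantifier over claims is needed. Replacing $Z$ and $K$ by their duals replaces $K^+$, and hence $Z^\circ$, by its dual. Therefore
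\begin{equation}
\label{eq:dualM}
(M')^*\text{ is provably equivalent to }(M^*)'.
\end{equation}
For an arithmetically defined $B\subseteq\{0,1\}^\Nat$, let $B'$ be the set of infinite sequences of moves of $M'$ whose sequence of bits is in $B$.

\begin{lemma}[Transfer]
\label{transfer}
For each strategy $\Sigma'$ in $M'$ and each $K_0$ there is a strategy $\Sigma$ in $M$ such that, if $\Sigma'$ wins $B'$ from $(K_0,s_0)$, then $\Sigma$ wins $J^{-1}(B)$ from $s_0$.
\end{lemma}
\begin{proof}
We associate to each position $p=(h;s_0,\dots,s_n)$ of $M$ a position $p'$ of $M'$. If $n=0$, let $p'$ be the initial position with state $(K_0,s_0)$. Suppose $p'$ has been defined, with $i$ moves, bits $b_0,\dots,b_{i-1}$ and claims $K_0,\dots,K_i$. Compute $Z^\circ$ and $K^+$ from the moves of $p'$, with $Z:=\Sigma'(p')$ and $K:=K_i$. Put $\Sigma(p):=Z^\circ$, and
\[
(p\cat(m,t))':=\begin{cases}
p'\cat(\langle b(m),h\cat m\rangle,K^+,t)&\text{if $m$ injures nothing,}\\
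(p'\res j)\cat(\langle1,h\cat m\rangle,K_j,t)&\text{if $m$ injures $j$.}
\end{cases}
\]
The moves of $p'$ depend only, and arithmetically, on $h$. Its states are given by a term, by \Cref{recursion} applied along the initial segments of $p$. The last move of $p'$, if any, carries the sequence $h$, and its last state is $(K_i,s_n)$.

We show by induction on $n$ that, if $p$ is consistent with $\Sigma$, then:
\begin{enumerate}
\item $p'$ is consistent with $\Sigma'$;
\item for $j<i$, we have $b_j=1$ if and only if $h\in O_j$;
\item for $j<l\leq i$ with $b_j=0$, and all $g,t$, we have $K_l(j,g,t)\leftrightarrow\Sigma'(p'\res j)(\langle1,g\rangle,K_j,t)$.
\end{enumerate}
This is a universal formula, and it is trivial for $n=0$. Let $(m,t)\in\Sigma(p)$.

Suppose $m$ injures nothing. Then $(m,t)\in Z^\circ$ says exactly that the new move is consistent with $\Sigma'$. Item (2) persists, as there is no injury and the $O_j$ are closed under extension; it holds at $i$ by the choice of $b(m)$. The new instances of (3) have $l=i+1$. For $j<i$ they follow from those for $l=i$, and for $j=i$ they hold by the definition of $K^+$.

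Suppose $m$ injures $j$. Then $(m,t)\in Z^\circ$ says $K_i(j,h\cat m,t)$. By (3), the move appended to $p'\res j$ is consistent with $\Sigma'$. Item (2) holds by the minimality of $j$. The new last claim is $K_j$ and the new bit is $1$, so (3) is inherited from $p'\res j$. This completes the induction.

Now assume that $\Sigma'$ wins $B'$ from $(K_0,s_0)$. For consistent $p$, item (1) gives $M'(\Sigma'(p'),h',K_i,s_n)$, where $h'$ lists the moves of $p'$. This formula is $M(\Sigma(p),h,s_n)$.

Take a consistent play with moves $f$ and initial positions $p_n$. By (2), each $j$ is injured at most once. Given $i$, choose a time after which no $j<i$ is injured. Each later step either extends $p_n'$, or produces a position longer than $i$ with the same first $i$ moves and states. So $p_n'$ eventually has at least $i$ moves and $p_n'\res i$ is eventually constant, from a time that is arithmetical in $f$ and the parameters. The limit is thus given by a term, and by (1) it is a play consistent with $\Sigma'$. By (2) its sequence of bits is $J(f)$. Hence $J(f)\in B$.
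\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of \Cref{determinacy}]
Let $A$ be a Boolean combination of $\Pi^0_{k+1}$ sets $C_1,\dots,C_e$. List the subsets $S_1,\dots,S_d$ of $\{1,\dots,e\}$ in order of non-decreasing size, and put $E_l:=\bigcap_{j\in S_l}C_j$. So $E_1$ is everything. The greatest $l$ with $f\in E_l$ has $S_l=\{j:f\in C_j\}$. Hence, for a suitable $G$,
\begin{equation}
\label{eq:normal}
A=\{f:\max\{l:f\in E_l\}\in G\}.
\end{equation}

Let $n\geq2$. A $\Pi^0_{n+1}$ formula consists of $n$ quantifiers followed by a $\Sigma^0_1$ or $\Pi^0_1$ formula. By the normal form theorem, the latter says that $f$ has, or does not have, an initial segment in a set depending on the quantified variables. Let $(O_i)_i$ enumerate these sets, closed under extension, for all the $E_l$ together. Then each $\Pi^0_{n+1}$ set $E_l$ is the preimage under $J$ of a $\Pi^0_n$ set. So $A=J^{-1}(B)$, where $B$, and hence $B'$, has the form \eqref{eq:normal} with $\Pi^0_n$ sets and the same $G$.

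Perform this step $k-1$ times, starting from the arena $M_0$ of \Cref{gs} and putting $M_{j+1}:=M_j'$. The states of $M_j$ have order at most $j$, so all the arenas are admissible. We reach a payoff of the form \eqref{eq:normal} with $\Pi^0_2$ sets $E_l$. Write $E_l$ as the set of $f$ having infinitely many initial segments in $R_l$, with $R_1$ containing all sequences. This payoff is then $\Par(r,G)$, where $r(h):=\max\{l:h\in R_l\}$.

Let $W:=W[M_{k-1},r,G]$, a term of order $k$, and let $s$ be the state of $M_{k-1}$ consisting of empty predicates. If $(\varepsilon,s)\in W$, then \Cref{parity} and $k-1$ applications of \Cref{transfer} give a strategy winning $A$ in $M_0$. Otherwise $(\varepsilon,\ol s)\in\ol W$. By \eqref{eq:dualW} and \eqref{eq:dualM}, the same lemmas give a strategy winning the complement of $A$ in $M_0^*$. We conclude by \Cref{gs}.
\end{proof}

\section{Simulating \texorpdfstring{$k$}{k}-th order arithmetic}
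\label{sec:main}

Let $\KP_{k,n}$ be Kripke--Platek set theory with Infinity, $\Sigma_n$-Collection, $\Delta_n$-Separation, and the existence of $\mathcal P^{k-2}(\omega)$. Every finite part of $\ST_k$ follows from some $\KP_{k,n}$. We use the next result as a black box. It is due to Montalb\'an and Shore for $k=2$, and to Aguilera and Kouptchinsky for $k>2$.

\begin{theorem}[\cite{MS14}; {\cite[Theorems 1.4 and 1.5]{AK}}]
\label{reversal}
For each $n\geq2$, $\ACA$ proves the following. If all games in the $n$th level of the difference hierarchy over $\Sigma^0_{k+1}$ are determined, then $\KP_{k,n}$ has a countable coded well-founded model.
\end{theorem}

\subsection{The main result}

\begin{theorem}[Equivalence]
\label{main}
Let $k\geq2$. The systems $\HID_k^-$, $\HID_k$, $\CHID_k$ and $\Zar_k$ prove the same arithmetical sentences.
\end{theorem}
\begin{proof}
The theorems of $\HID_k^-$ are theorems of $\HID_k$, and the arithmetical ones are theorems of $\CHID_k$ by \Cref{to-cycles}. By \Cref{soundness}, the arithmetical theorems of these two systems are provable in $\Zar_k$.

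To close the circle, let $\Zar_k\vdash\phi$ with $\phi$ arithmetical. By \Cref{classical}, $\phi$ follows from finitely many axioms of some $\KP_{k,n}$. By \Cref{basic}(3) and \Cref{determinacy,reversal}, $\HID_k^-$ proves that these axioms have a coded well-founded model. The fixed finite proof of $\phi$ can be carried out inside that model. Its natural numbers are isomorphic to $\Nat$, so $\HID_k^-\vdash\phi$.
\end{proof}

\begin{corollary}
$\Zar_2$ is equiconsistent with $\CHID_2$, whose formulas have only number quantifiers, and the two have the same provably total recursive functions.
\end{corollary}

\subsection{The definable sets}

The same constructions determine the expressive power of each order. Let $\alpha_{k,n}$ be the least $\alpha$ with $L_\alpha\vDash\KP_{k,n}$. We need one further fact from \cite{MS12} ($k=2$) and \cite[Section~3]{AK} ($k>2$). For each $n\geq2$ there is a game, whose payoff is a Boolean combination of lightface $\Pi^0_{k+1}$ sets, in which each player enumerates the characteristic function of a set of sentences. Player I wins if she plays the theory of $L_{\alpha_{k,n}}$, and loses if she does not but II does.

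\begin{theorem}[Definability]
\label{definability}
For $k\geq2$ and $S\subseteq\Nat$, the following are equivalent.
\begin{enumerate}
\item $S$ is the value of a closed term of $\lang_k$ in the standard model.
\item $S\in L_{\alpha_{k,n}}$ for some $n\geq 2$.
\item $S=\{m:\text{I has a winning strategy for }A(m,\cdot)\}$ for some Boolean combination $A$ of lightface $\Pi^0_{k+1}$ formulas.
\end{enumerate}
\end{theorem}
\begin{proof}
(3)$\Rightarrow$(1). The standard model satisfies $\HID_k^-$. In the proof of \Cref{determinacy}, with $m$ as a parameter, I has a winning strategy exactly when $(\varepsilon,s)\in W$.

(1)$\Rightarrow$(2). Let $P$ define $S$. Choose $n$ so large that \Cref{fixed} holds in $\mathfrak M:=L_{\alpha_{k,n}}$ for the subexpressions of $P$ and $\ol P$. We relate objects of $\mathfrak M$ to standard objects, by recursion on types. On numbers, $\prec$ is equality. On predicates, $Q\prec Q'$ means that $a\in Q$ and $a\prec a'$ imply $a'\in Q'$.

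We claim that, for these subexpressions and under related assignments, $\sem Q^{\mathfrak M}$ is related to the standard value of $Q$, and $\sem\phi^{\mathfrak M}$ implies $\phi$. No barred variables occur, so the induction is immediate except at fixed points. For $\mu\Phi$, we have $\sem{\mu^\alpha\Phi}^{\mathfrak M}\prec\mu\Phi$ by transfinite induction, using \Cref{fixed}(1). For $\nu\Phi$, let $Q'$ be the upward closed set of all $a'$ such that $a\prec a'$ for some $a\in\sem{\nu\Phi}^{\mathfrak M}$. Then $\sem{\nu\Phi}^{\mathfrak M}\prec Q'$. As $\sem{\nu\Phi}^{\mathfrak M}$ is a post-fixed point, the induction hypothesis gives $\sem{\nu\Phi}^{\mathfrak M}\prec\Phi(Q')$. Hence $Q'\subseteq\Phi(Q')$, and so $Q'\subseteq\nu\Phi$.

Thus $\sem P^{\mathfrak M}\subseteq S$ and $\sem{\ol P}^{\mathfrak M}\subseteq\Nat\setminus S$. These two sets are complementary by \Cref{fixed}(3), so $S\in\mathfrak M$.

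(2)$\Rightarrow$(3). By condensation and minimality, each set of numbers in $L_{\alpha_{k,n}}$ is definable there without parameters. So there is a recursive sequence of sentences $\sigma_m$ with $m\in S$ if and only if $L_{\alpha_{k,n}}\vDash\sigma_m$. Modify the game above by also requiring I to assert $\sigma_m$. If $m\in S$, then I wins by playing the theory of $L_{\alpha_{k,n}}$. Otherwise II wins by playing it.
\end{proof}

\section{Conclusions}

We have shown that positive arithmetical inductive definitions of order $k\geq2$, whether handled by induction or by cycles, have exactly the strength of $k$-th order arithmetic. In particular the scale that begins with $\ID_{<\omega}$ and $\mu\PA$ reaches full second-order arithmetic at its next step.

The closest earlier results concern order one. Lubarsky located the $\mu$-definable sets in the constructible hierarchy \cite{Lub}, and Bradfield described them by games on Boolean combinations of $\Sigma^0_2$ sets \cite{Bra}. \Cref{definability} gives analogues at every higher order. Heinatsch and M\"ollerfeld related the determinacy of those games to the $\mu$-calculus and $\Pi^1_2$-comprehension \cite{HM}. Hachtman characterised $\Sigma^0_3$ determinacy by $\Pi^1_2$ monotone induction \cite{Hac}; his operators contain set quantifiers, whereas ours do not. The provability in $\Zar_k$ of the determinacy in \Cref{determinacy} is known, with finer bounds \cite{MS12,AK}. What we add is that arithmetical inductive definitions of order $k$ suffice for it, and yield no further arithmetical theorems. For higher-order fixed point logic itself, Tsukada showed that validity is harder than for $\mu$-arithmetic \cite{Tsu}, and Kori, Tsukada and Kobayashi gave a cyclic system \cite{KTK}.

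Some questions remain. Our proof of \Cref{stages} uses a universally quantified invariant, which is what a cycle through a substitution provides. We have not shown that Park's rule, restricted to predicate terms as invariants, has the same strength at the same order. Nor have we compared ordinal variables with the formula traces of \cite{KTK}. Finally, $\CHID_2$ isolates the strength of analysis in the interleaving of positive fixed points, and its proof of \Cref{determinacy} uses one fixed point per priority to define the winning region. This may make it a useful starting point for the ordinal analysis of $\Zar_2$.

\end{document}
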